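\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\T}{\mathbf T}
\newcommand{\vp}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\cn}{\mathcal N}
\newcommand{\co}{\mathcal O}
\newcommand{\ce}{\mathcal E}
\newcommand{\cp}{\mathcal P}
\newcommand{\cc}{\mathcal C}
\newcommand{\cl}{\mathcal L}
\newcommand{\D}{\mathrm D}
\newcommand{\dpr}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Periodic waves of the Ostrovsky and short pulse models]
{Nonlinear stability and instability for classical periodic waves of Ostrovsky and short pulse type models}
\author{Claude}
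\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the classical periodic waves of $(u_t+(f(u))_x)_x=u$ under subharmonic and localized perturbations. For the quadratic (Ostrovsky) and the defocusing cubic (short pulse) models, we prove that every such wave is nonlinearly stable, whatever its amplitude. The estimate holds up to a phase modulation, uniformly in the period of the perturbation, and on the whole line. For every other polynomial nonlinearity, we prove that every classical wave is spectrally and nonlinearly unstable. Which case occurs is decided by the absence or presence of a gap in the positive spectrum of a Hill operator.
\end{abstract}

\maketitle

\section{Introduction}

The generalized reduced Ostrovsky equation
\begin{equation}\label{eq}
(u_t+(f(u))_x)_x=u
\end{equation}
describes long waves in a rotating fluid when dispersion of KdV type is negligible. The quadratic model goes back to Ostrovsky, \cite{Ost}. The cubic model comes with two signs. The focusing one is the short pulse equation of Sch\"afer and Wayne, \cite{SW}, and the defocusing one, $f(u)=u^3/3$, is also called the modified reduced Ostrovsky equation. These models are integrable; see \cite{GHJ,JG,GrP} for the consequences for wave breaking and global existence. Throughout, $f\in C^\infty(\R)$ and $g:=f'$. By a change of frame, we may assume $g(0)=0$.

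Let us review what is known about the periodic traveling waves. Hakkaev, Stanislavova and Stefanov, \cite{HSS}, proved that the classical waves for $g(u)=u$ and $g(u)=u^2$ are spectrally stable under co-periodic perturbations. Geyer and Pelinovsky, \cite{GeP}, extended this to all $g(u)=u^p$, $p\in\mathbf N$. They later showed that the limiting peaked waves for $p=1,2$ are unstable, \cite{GeP2}. Subharmonic perturbations, whose period is a multiple of that of the wave, were considered for $p=1,2$ by Johnson and Pelinovsky, \cite{JP}. They introduced a family of Lyapunov functionals, proved convexity for waves of small amplitude, and observed it numerically for the other waves. The related sinh-Gordon equation, in laboratory coordinates, is treated in \cite{SD}. Nonlinear results for localized perturbations of Hamiltonian periodic waves are very recent: Bukieda and de Rijk, \cite{BR}, have proved stability of the KdV cnoidal waves up to a phase modulation. We use their notion of stability.

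Our purpose is to decide the stability of all classical waves of \eqref{eq}, for all polynomial nonlinearities, under localized and long-period perturbations. The answer is the following.
\begin{itemize}
\item If $g(u)=\alpha u$ with $\alpha\ne0$, or $g(u)=\beta u^2$ with $\beta>0$, every classical wave is nonlinearly stable under subharmonic and localized perturbations, with constants independent of the period of the perturbation (Theorems \ref{t:quad} and \ref{t:cubic}).
\item If $g$ is any other non-zero polynomial, every classical wave is spectrally and nonlinearly unstable, on the line and for all sufficiently large multiples of the period (Theorem \ref{t:inst} and Corollary \ref{c:inst}).
\end{itemize}
The first statement strengthens both main theorems of \cite{HSS} and removes the small amplitude assumption of \cite{JP}. The second shows that for $p\ge3$ the theorem of \cite{GeP} does not extend to all subharmonic perturbations, for any wave. We also obtain a necessary and sufficient condition for spectral stability on the line for arbitrary smooth $f$.

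\subsection{The profile equation and the equation for perturbations}
From now on, $x$ is the coordinate in the frame moving with the speed $c$ of the wave. A \emph{classical wave} is a smooth non-constant periodic solution $\vp$ of
\begin{equation}\label{prof}
(h\vp')'+\vp=0,\qquad h:=c-g(\vp)>0.
\end{equation}
We denote its minimal period by $T$ and put $W:=-h\vp'$, so that $W'=\vp$. In particular, $\vp$ has mean zero. The condition $h>0$ makes the change of variables of \cite{GHJ,HSS} invertible. It is automatic for $g(u)=u^p$, as one sees by evaluating the equation at the extrema of $\vp$.

Let $\Omega$ be either $\R$ or $\T_N:=\R/NT\Z$, $N\ge1$. Let $X^k$ be $H^k(\R)$ in the first case, and the mean-zero subspace of $H^k(\T_N)$ in the second. We write
$$
u=\vp+v,\qquad v=z_x,\qquad w=W+z .
$$
Then \eqref{eq} takes the form $u_t+(g(u)-c)u_x=w$, that is,
\begin{equation}\label{pert}
z_{xt}+\p_x\cn(x,z_x)=z,\qquad \cn(x,v):=f(\vp+v)-f(\vp)-cv .
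\end{equation}
Linearizing and separating a factor $e^{\la t}$, we obtain
\begin{equation}\label{evp}
\cp_\la z:=(hz')'-\la z'+z=0 .
\end{equation}

Following \cite{GHJ,HSS}, introduce $\eta$ by $dx=h\,d\eta$, and let $\Phi(\eta)=\vp(x)$, $Z(\eta)=z(x)$. A dot stands for $\p_\eta=h\p_x$, and $M$ is the minimal period of $\Phi$. Equations \eqref{prof} and \eqref{evp} become
\begin{equation}\label{hill}
L\Phi=0,\qquad LZ=-\la\dot Z,\qquad\text{where } L:=-\p_\eta^2+V,\quad V:=-h=g(\Phi)-c .
\end{equation}
We write $\sigma(L)$ for the spectrum of $L$ on $L^2(\R)$.

\subsection{Notions of stability and outline of the paper}

\begin{definition}
The wave $\vp$ is spectrally unstable on $\Omega$ if \eqref{evp} has a non-zero bounded solution on $\Omega$ for some $\la$ with $\Re\la>0$. Otherwise it is spectrally stable on $\Omega$.
\end{definition}

By Floquet theory, for $\Omega=\R$ these are the $\la$ for which $\cp_\la:H^2(\R)\to L^2(\R)$ is not invertible.

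\begin{definition}\label{d:nl}
The wave $\vp$ is uniformly stable in $H^n$ if there are $\eps_0,C>0$, independent of $\Omega$, with the following property. For every $\Omega$ and every $z_0\in X^{n+1}$ with $\|z_0\|_{H^{n+1}}\le\eps_0$, the solution of \eqref{pert} is global, and there are real functions $\psi(t,\cdot)$ on $\Omega$ such that
\begin{equation}\label{stab}
\|u(t)-\vp(\cdot+\psi(t))\|_{H^n(\Omega)}+\|\psi_x(t)\|_{H^{n-1}(\Omega)}\le C\|z_0\|_{H^{n+1}(\Omega)},\qquad t\ge0 .
\end{equation}
The wave is nonlinearly unstable on $\Omega$ if there is $\delta_*>0$ such that, for every $k\ge3$, there are arbitrarily small data in $X^k$ whose solutions satisfy, at some time of their existence,
\begin{equation}\label{unst}
\operatorname{dist}(u(t)):=\inf_\psi\big(\|u(t)-\vp(\cdot+\psi)\|_{L^2(\Omega)}+\|\psi_x\|_{L^2(\Omega)}\big)\ge\delta_* .
\end{equation}
\end{definition}

On $\T_N$, the norm $\|z_0\|_{H^{n+1}}$ is equivalent to $\|u(0)-\vp\|_{H^n}$. By Poincar\'e's inequality, \eqref{stab} gives
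$$
\inf_{x_0\in\R}\|u(t)-\vp(\cdot+x_0)\|_{H^n(\T_N)}\le CN\|z_0\|_{H^{n+1}(\T_N)} .
$$
Thus uniform stability includes the usual orbital stability for each $N$, while \eqref{unst} excludes it.

In Section \ref{s:2} we collect some identities for the waves and determine when $L$ has a gap in $(0,\infty)$. Section \ref{s:3} develops an abstract sufficient condition for uniform stability. It is verified for the quadratic model in Section \ref{s:4} and for the cubic model in Section \ref{s:5}. Section \ref{s:6} contains the instability results.

\section{The periodic waves and the gaps of the Hill operator}\label{s:2}

Integrating $\ddot\Phi=(g(\Phi)-c)\Phi$, we get, for a constant $I$,
\begin{equation}\label{first}
\dot\Phi^2=I+P(\Phi),\qquad P(y):=2\int_0^y s(g(s)-c)\,ds .
\end{equation}
The function $\Phi$ is strictly monotone between its minimum and its maximum, and it changes sign. Hence it has exactly two zeros per period. The curve $(W,\vp)=(-\dot\Phi,\Phi)$ is a regular simple closed curve. For given $c$, the constant $I$ determines the wave up to translation, and the range of $\Phi$ increases with $I$.

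\subsection{The quadratic model}
Let $g(u)=u$, so that $h=c-\Phi$. The function $-P(y)=cy^2-\frac23y^3$ increases on $(0,c)$ and equals $c^3/3$ at $y=c$ and at $y=-c/2$. Since $0<\max\Phi<c$, we get $I<c^3/3$. Therefore
\begin{equation}\label{q1}
a:=(c^3-3I)^{1/3}>0,\qquad -c/2<\Phi<c .
\end{equation}
In terms of $h$, the profile equation and \eqref{first} give
\begin{equation}\label{q2}
\ddot h=h\Phi,\qquad \dot h^2=ch^2-\tfrac23h^3-\tfrac13a^3,\qquad h^3h''=h\ddot h-\dot h^2=\tfrac13(a^3-h^3).
\end{equation}
In particular, $1-3\vp''=a^3/h^3>0$.

\subsection{The cubic model}
Let $g(u)=u^2/2$, so that $h=c-\Phi^2/2$. With $a:=\min h>0$, we have
\begin{equation}\label{c1}
\dot\Phi^2=h^2-a^2,\qquad \ddot h=h\Phi^2-\dot\Phi^2=a^2+2ch-3h^2 .
\end{equation}
In particular, $1-\vp'^2=a^2/h^2>0$.

\subsection{General nonlinearities: gaps in the positive spectrum}
Since $h>0$, we have $\inf\sigma(L)<0$. We are interested in the condition
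\begin{equation}\label{nogap}
[0,\infty)\subset\sigma(L).
\end{equation}

\begin{proposition}\label{p:gap}
\emph{(i)} Let $g$ be a non-zero polynomial. A classical wave satisfies \eqref{nogap} if and only if $g(u)=\alpha u$, or $g(u)=\beta u^2$ with $\beta>0$.

\emph{(ii)} Let $g$ be smooth. Suppose that two classical waves with the same speed, which are not translates of each other, satisfy \eqref{nogap}. Then near $u=0$, either $g(u)=\alpha u$ with $\alpha\in\R$, or $g(u)=\beta u^2$ with $\beta>0$.
\end{proposition}

We use the following classical facts about Hill operators with smooth real $M$-periodic potential. Let $\Delta(E)$ be the trace of the monodromy matrix of $Lq=Eq$, so that $\sigma(L)=\Delta^{-1}([-2,2])$. The endpoints of the $j$-th gap, $j\ge1$, which may be collapsed, carry periodic or antiperiodic eigenfunctions with $j$ zeros per period, \cite{MW}. Products of solutions of $Lq=Eq$ span the solutions of
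\begin{equation}\label{third}
\mathcal BR=4E\dot R,\qquad \mathcal B:=-\p_\eta^3+4V\p_\eta+2\dot V .
\end{equation}
Taking the symmetric square of the monodromy matrix gives (H1) and (H2) below. For (H3), see \cite{DMN,MvM}.
\begin{itemize}
\item[(H1)] If $-2<\Delta(E)<2$, the $M$-periodic solutions of \eqref{third} are the multiples of $|q|^2$, where $q$ is a Floquet solution.
\item[(H2)] If $E$ is an endpoint of an open gap, they are the multiples of $q^2$, where $q$ is the periodic or antiperiodic eigenfunction.
\item[(H3)] If exactly $m<\infty$ gaps are open, then \eqref{third} has a solution which is a monic polynomial of degree $m$ in $E$, with smooth real $M$-periodic coefficients.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{p:gap}]
We start with $g=\alpha u$, where we may scale to $\alpha=1$, and with $g=\beta u^2$. We always have $\mathcal B1=2\dot V$ and $\mathcal B\Phi^2=0$. For $g=u$ we also have $\mathcal B\Phi=(4\Phi-3c)\dot\Phi$. It follows that
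$$
R=E^2+\tfrac14(2\Phi+3c)E+\tfrac14\Phi^2\quad(g=u),\qquad R=E+\tfrac\beta2\Phi^2\quad(g=\beta u^2)
$$
solve \eqref{third}. For $g=u$, by \eqref{q1}, and for $\beta>0$, these functions have no zeros when $E>0$. By (H2), no open gap has a positive endpoint, so \eqref{nogap} holds. If $\beta<0$, then $R$ changes sign for all small $E>0$. By (H1), $|\Delta(E)|\ge2$ for these $E$. Equality holds only on a discrete set, so \eqref{nogap} fails.

Now let $g$ be smooth and assume \eqref{nogap}. Since $L\Phi=0$ and $\Phi$ has two zeros per period, $0$ is an endpoint of the second gap. Thus only the first two gaps can be open. If both are, (H3) and (H2) provide a solution of \eqref{third} of the form
$$
R=E^2+r_1E+r_2,\qquad r_2=\mathrm{const}\cdot\Phi^2 .
$$
If $m<2$ gaps are open, we get such a solution, with $r_2=0$, by multiplying the polynomial in (H3) by $E^{2-m}$. Comparing powers of $E$ gives $4\dot r_1=2\dot V$ and $4\dot r_2=\mathcal Br_1$. After integration,
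$$
\ddot V-3V^2=b_0+b_1V+b_2\Phi^2
$$
for some constants $b_j$. With $G:=g-c$, this says that on the range of $\Phi$,
\begin{equation}\label{rigid}
(I+P)G''+yGG'-3G^2=b_0+b_1G+b_2y^2 .
\end{equation}

Let $g=\beta y^p+\dots$ be a polynomial of degree $p\ge2$. The right side of \eqref{rigid} has degree at most $p$. On the left, the coefficient of $y^{2p}$ is
$$
\beta^2\Big(\frac{2p(p-1)}{p+2}+p-3\Big)=\frac{3(p-2)(p+1)}{p+2}\,\beta^2 .
$$
Hence $p=2$. For $g=\beta y^2+\alpha y$, the coefficient of $y^3$ on the left is $(\frac43+3-6)\alpha\beta$, so $\alpha=0$. This proves (i).

For (ii), we have \eqref{rigid} with two different values of $I$ on the range of the smaller wave. Subtraction gives $G''=k^2G+b_3+b_4y^2$ there, with $k\in\mathbf C$. If $k=0$, then $G$ is a polynomial. Otherwise $G$ is the sum of $b_+e^{ky}+b_-e^{-ky}$ and a polynomial. The coefficient of $ye^{\pm2ky}$ in \eqref{rigid} is then $\pm3kb_\pm^2$ on the left and zero on the right, so $b_\pm=0$. In both cases $g$ is a polynomial on the range of the smaller wave. Either it vanishes there, or (i) applies to that wave.
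\end{proof}

\section{A sufficient condition for uniform stability}\label{s:3}

The Hessian of a translation invariant functional at $\vp$ has no spectral gap on $\R$, and its gap on $\T_N$ closes as $N\to\infty$. We get around this by adding a total derivative to the density, so that it becomes \emph{pointwise} coercive. This is a version of Carath\'eodory's classical method of equivalent Lagrangians. It takes the place of the Floquet--Bloch and Duhamel arguments of \cite{BR}.

\subsection{Pointwise positivity near a periodic orbit}
Write $J_kw=(w,w',\dots,w^{(k)})$ and $\co_k:=\{J_kW(x):x\in\R\}$. Let $Y=(y_0,\dots,y_k)$, with $(y_0,y_1)$ close to the simple closed curve $\co_1$. Let $\theta(Y)\in\R/T\Z$ be the parameter of the point of $\co_1$ nearest to $(y_0,y_1)$, and put
$$
d_k(Y):=Y-J_kW(\theta(Y)).
$$
These functions are smooth, and the first two components of $d_k$ form a vector orthogonal to $J_1\vp(\theta)\neq0$. Let $\D=\sum y_{i+1}\p_{y_i}$ be the total derivative. We call $W$ \emph{critical} for a density $\ell(y_0,\dots,y_k)$ if it solves the Euler--Lagrange equation of $\int\ell(J_kw)\,dx$.

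\begin{lemma}\label{l:cal}
Let $k\ge2$, let $\ell$ be smooth near $\co_k$, and let $W$ be critical for $\ell$.

\emph{(a)} There are constants $e,\kappa$ and a smooth function $S$ near $\co_{k-1}$ such that
$$
\tilde\ell:=\ell-e-\kappa\D\theta-\D S
$$
vanishes on $\co_k$ together with its gradient.

\emph{(b)} Suppose in addition that
\begin{equation}\label{hypQ}
\frac12\int\nabla^2\ell(J_kW)[J_kz,J_kz]\,dx=\int Q(x;J_kz)\,dx,\qquad z\in C_c^\infty(\R),
\end{equation}
where $Q(x;\cdot)$ is a non-negative quadratic form, smooth and $T$-periodic in $x$, whose null space is spanned by $J_k\vp(x)$. Then $S$ can be chosen so that $\tilde\ell\ge\kappa_0|d_k|^2$ near $\co_k$, with $\kappa_0>0$.
\end{lemma}

\begin{proof}
By the product rule and the Euler--Lagrange equation, there is a smooth $T$-periodic vector $\mathbf p(x)$ such that, for all $z$,
\begin{equation}\label{mom}
\nabla\ell(J_kW)\cdot J_kz=\p_x(\mathbf p\cdot J_{k-1}z).
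\end{equation}
Consider the multi-valued function
$$
S_0:=\int_0^{\theta}\mathbf p\cdot J_{k-1}\vp\,dx+\mathbf p(\theta)\cdot d_{k-1}.
$$
It has the form $\kappa\theta+S$ with $S$ single-valued. At the point $J_{k-1}W(x)$, the terms containing $\nabla\theta$ cancel, and $\nabla S_0=\mathbf p(x)$. By \eqref{mom}, the derivative of $(\ell-\D S_0)(J_k(W+\eps z))$ at $\eps=0$ vanishes for all $x$ and $z$. So $\ell-\D S_0$ has zero gradient on $\co_k$, and hence a constant value $e$ there. This proves (a).

For (b), let $Q_0(x;\cdot):=\frac12\nabla^2\tilde\ell(J_kW(x))$. Differentiating $\nabla\tilde\ell(J_kW(x))=0$ shows that $J_k\vp(x)$ is in the null space of $Q_0$. Total derivatives do not change the second variation, so $\int(Q_0-Q)(x;J_kz)\,dx=0$ for all test functions $z$. By repeated use of the product rule,
$$
(Q_0-Q)(x;J_kz)=\sum_{j=0}^kc_j(x)(z^{(j)})^2+\p_xB(x;J_{k-1}z),
$$
where the $c_j$ and the quadratic form $B$ are $T$-periodic. Rapidly oscillating test functions show successively that $c_k=\dots=c_0=0$. Polarizing, we get $\p_xB(x;J_{k-1}\vp,J_{k-1}z)=0$ for all $z$. Taking $z$ of compact support, we conclude that $J_{k-1}\vp(x)$ is in the null space of $B(x;\cdot)$.

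Put $S_1:=B(\theta;d_{k-1})$. Since
$$
d_{k-1}(J_{k-1}(W+\eps z))=\eps\big(J_{k-1}z-(\nabla\theta\cdot J_1z)J_{k-1}\vp\big)+O(\eps^2),
$$
we have $S_1(J_{k-1}(W+\eps z))=\eps^2B(x;J_{k-1}z)+O(\eps^3)$, smoothly in $x$. After replacing $S$ by $S+S_1$, part (a) still holds, and now $Q_0=Q$. By Taylor's formula,
$$
\tilde\ell=Q(\theta;d_k)+O(|d_k|^3).
$$
The vector $d_k$ lies in the hyperplane orthogonal to $(J_1\vp(\theta),0,\dots,0)$, which does not contain $J_k\vp(\theta)$. On this hyperplane $Q(\theta;\cdot)$ is positive definite, uniformly in $\theta$ by compactness.
\end{proof}

\subsection{The Cauchy problem and conserved quantities}

\begin{lemma}\label{l:lwp}
Let $k\ge3$ be an integer and $z_0\in X^k$. Then \eqref{pert} has a unique maximal solution $z\in C([0,t_*);X^k)$. If $t_*<\infty$, then $\|v(t)\|_{W^{1,\infty}}$ is unbounded. Moreover, $\frac d{dt}\|z\|_{L^2}^2=-2\dpr{z}{\cn}$.
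\end{lemma}

\begin{proof}
On the Fourier side, \eqref{pert} is equivalent to
$$
z(t)=e^{t\p_x^{-1}}z_0-\int_0^te^{(t-t')\p_x^{-1}}\Pi\,\cn(\cdot,v(t'))\,dt',
$$
where $\Pi$ removes the mean on $\T_N$ and is the identity on $\R$. The group $e^{t\p_x^{-1}}$ is unitary on every $X^k$, which gives the last assertion. The term $z$ in $v_t+\cn_x=z$ drops out of all energy estimates, since $\dpr{z}{z_x}_{H^j}=0$. The usual commutator estimates therefore give
$$
\frac d{dt}\|z\|_{H^k}^2\le C(\|v\|_{W^{1,\infty}})\|z\|_{H^k}^2,
$$
and the analogous $H^1$ estimate for the difference of two solutions. The same estimates hold for the Friedrichs approximations obtained by projecting onto frequencies $\eps\le|\xi|\le1/\eps$. The standard construction for scalar quasilinear hyperbolic equations, \cite[Chapter 16]{Tay}, now applies.
\end{proof}

For a density $\ell$ of order $k$, define the relative functional
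$$
\ce_\ell[z]:=\int_\Omega\big(\ell(J_kw)-\ell(J_kW)-\nabla\ell(J_kW)\cdot J_kz\big)\,dx .
$$
We have three sources of conservation laws.

\emph{The energy.} Let $F'=f$ and $\ell_E:=w^2+2F(u)-cu^2$. Its Euler--Lagrange equation at $W$ is $W+h\vp'=0$, so $W$ is critical. By Lemma \ref{l:lwp},
$$
\frac d{dt}\ce_{\ell_E}=-2\dpr z\cn+2\dpr{\cn}{z-\cn_x}=0 .
$$
The second variation, by which we always mean the left side of \eqref{hypQ}, is
\begin{equation}\label{d2E}
\int(z^2-hz_x^2)\,dx=\int(hZ^2-\dot Z^2)\,d\eta .
\end{equation}

\emph{The momentum.} We have $(u^2)_t+(P(u)-w^2)_x=0$.

\emph{Characteristic coordinates.} Let $b=g(u)-c$. Suppose that $\rho>0$ and $s$ are continuous in time with values in $H^1_{loc}$, and that for a smooth function $\Gamma$,
\begin{equation}\label{char}
\rho_t+(b\rho)_x=0,\qquad (s_t+bs_x)_x=\rho\,\Gamma'(s).
\end{equation}
Then $dy=\rho\,dx-b\rho\,dt$ defines $C^1$ coordinates $(t,y)$, in which $s_{yt}=\Gamma'(s)$. Hence $(s_y^2)_t=2\Gamma(s)_y$. In the original variables this is the distributional identity
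\begin{equation}\label{high}
(s_x^2/\rho)_t+\big(bs_x^2/\rho-2\Gamma(s)\big)_x=0 .
\end{equation}

Let us check that such local laws yield conserved relative functionals. Let $z\in C([0,t_1];X^{n+1})$ be a solution, and suppose that $\ell_t+\mathcal F_x=0$ holds both for $w$ and for $W$. Assume that $\ell$ and $\mathcal F$ are polynomials of degree at most two in $y_{n+1}$, whose coefficients are smooth on a compact neighborhood of $\co_n$ containing the values of $J_nw$. We claim that
\begin{equation}\label{cons}
\text{if $W$ is critical for $\ell$, then $\ce_\ell[z(t)]$ is constant.}
\end{equation}
On $\T_N$ this is immediate from \eqref{mom}. On $\R$, let $\chi_R=\chi(\cdot/R)$ be a standard cutoff, so that $\chi_R'\to0$ in $L^2\cap L^\infty$. By \eqref{mom},
$$
\ce_\ell[z]=\lim_{R\to\infty}\int\chi_R\,(\ell(J_{n+1}w)-\ell(J_{n+1}W))\,dx .
$$
Since $\mathcal F(J_{n+1}W)$ is constant, the time derivative of the last integral is $\int\chi_R'(\mathcal F(J_{n+1}w)-\mathcal F(J_{n+1}W))\,dx$. The difference of fluxes is bounded in $L^1+L^2$, so this tends to zero uniformly on $[0,t_1]$.

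\subsection{The stability criterion}
We use a second conserved quantity to control the highest derivative, a device known for solitary waves, \cite{BLN}.

\begin{proposition}\label{p:crit}
Let $n\ge2$. Suppose that $W$ is critical for two smooth densities:
\begin{itemize}
\item a density $\ell$ of order $n$ satisfying the assumption of Lemma \ref{l:cal}(b);
\item a density $\ell_*=A(y_n)y_{n+1}^2+\mathrm{const}\cdot y_1^2$, with $A>0$ near the range of $W^{(n)}$.
\end{itemize}
Suppose that $\ce_\ell$ and $\ce_{\ell_*}$ are conserved for solutions in $X^{n+1}$ as long as $J_nw$ takes values in a small neighborhood of $\co_n$. Then $\vp$ is uniformly stable in $H^n$.
\end{proposition}

\begin{proof}
All constants below are independent of $\Omega$, including the one in $H^1(\Omega)\subset L^\infty(\Omega)$. Apply Lemma \ref{l:cal}(b) to $\ell$ and Lemma \ref{l:cal}(a) to $\ell_*$, and fix a sufficiently small tube $\mathcal U=\{|d_n|\le\delta_0\}$. The function $\tilde\ell_*$ is a quadratic polynomial in $y_{n+1}$ and vanishes to second order on $\co_{n+1}$. With $\tau=y_{n+1}-W^{(n+1)}(\theta)$, it therefore has the form
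$$
\tilde\ell_*=A\tau^2+O(|d_n|)\,\tau+O(|d_n|^2).
$$
Consequently, for a large constant $K$,
\begin{equation}\label{pt}
K\tilde\ell+\tilde\ell_*\ge C^{-1}|d_{n+1}|^2\qquad\text{on }\mathcal U\times\R .
\end{equation}

Let $\eps=\|z_0\|_{H^{n+1}}$ be small. Then $|\ce_\ell[z_0]|+|\ce_{\ell_*}[z_0]|\le C\eps^2$. Let $[0,t_1]$ be an interval on which the solution exists and $J_nw\in\mathcal U$. Define $\psi$ on $[0,t_1]\times\R$ as the continuous real function with
$$
x+\psi(t,x)=\theta(J_1w(t,x))\pmod T
$$
which is $O(\eps)$ at $t=0$. If $\Omega=\T_N$, then $\psi(t,x+NT)-\psi(t,x)$ is continuous, lies in $T\Z$ and vanishes at $t=0$. So $\psi$ is periodic. If $\Omega=\R$, then $J_nz\to0$ as $|x|\to\infty$, uniformly on $[0,t_1]$. So $\psi$ approaches $T\Z$, and continuity in $t$ gives $\psi\to0$ as $|x|\to\infty$.

By Lemma \ref{l:cal}(a), the integrand of $\ce_\ell$ equals
\begin{multline*}
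\tilde\ell(J_nw)+\p_x\Big[\kappa\big(\psi-\nabla\theta(J_1W)\cdot J_1z\big)\\
+S(J_{n-1}w)-S(J_{n-1}W)-\nabla S(J_{n-1}W)\cdot J_{n-1}z\Big].
\end{multline*}
The bracket is periodic or vanishes at infinity, so $\ce_\ell=\int\tilde\ell(J_nw)\,dx$. The same argument applies to $\ell_*$. By conservation and \eqref{pt},
\begin{equation}\label{L2}
\|d_{n+1}(J_{n+1}w(t))\|_{L^2(\Omega)}\le C\eps,\qquad 0\le t\le t_1 .
\end{equation}

A smooth function on $\mathcal U\times\R$ which is affine in $y_{n+1}$ and vanishes on $\co_{n+1}$ is bounded by $C|d_{n+1}|$. This applies to $\D d_n$, so \eqref{L2} gives
$$
\|d_n(J_nw)\|_{L^\infty}\le C\|d_n(J_nw)\|_{H^1}\le C\eps<\delta_0/2 .
$$
By continuity, $J_nw$ never leaves $\mathcal U$. Since $n\ge2$, this bounds $u$ and $u_x$, and the solution is global by Lemma \ref{l:lwp}. The same remark applies to $\D^j(y_1-\vp(\theta))$ for $j\le n$, and to $\D^j(\D\theta-1)$ for $j\le n-1$. These represent $\p_x^j(u-\vp(\cdot+\psi))$ and $\p_x^j\psi_x$. Thus \eqref{L2} implies \eqref{stab}.
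\end{proof}

\section{Nonlinear stability of the periodic waves in the quadratic case}\label{s:4}

Our result for the Ostrovsky model is the following.

\begin{theorem}\label{t:quad}
Let $g(u)=\alpha u$, $\alpha\neq0$. Every classical wave is uniformly stable in $H^3$.
\end{theorem}

We scale to $\alpha=1$ and verify the assumptions of Proposition \ref{p:crit} with $n=3$. The conserved densities are known, see \cite{GrP,JP}, and $\ell$ below belongs to the family proposed in \cite{JP}. The new point is a choice of coefficient for which the second variation is a sum of squares.

\subsection{Proof of Theorem \ref{t:quad}: the conserved quantities}
Let $\rho:=(1-3u_{xx})^{1/3}$ and $s:=\log\rho$. On the wave $\rho=a/h$, so $\rho>0$ near $\co_3$. Differentiating $u_t+bu_x=w$ twice gives $s_t+bs_x=-u_x$. Hence \eqref{char} holds with $\Gamma'(s)=\frac13(e^{2s}-e^{-s})$. Set
$$
\ell:=2c^2\ell_E-a^5\rho-a^3u^2,\qquad
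\ell_*:=\frac{s_x^2}{\rho}-\frac c{a^4}u^2=\frac{u_{xxx}^2}{\rho^7}-\frac c{a^4}u^2 .
$$

We check that $W$ is critical for both. A variation $v$ of $u$ changes $\rho$ by $-\rho^{-2}v_{xx}$, and $(h^2)''=2\vp$ by \eqref{prof}. So the variational derivative of $\int\rho\,dx$ with respect to $u$ is $-2\vp/a^2$ at the wave, which settles $\ell$. The variational derivative of $\int\rho_x^2\rho^{-3}dx$ with respect to $\rho$, at $\rho=a/h$, is $a^{-2}(2hh''-h'^2)$. By \eqref{q2}, the derivative with respect to $u$ is
$$
-a^{-4}(2h^3h''-\dot h^2)''=-a^{-4}(a^3-ch^2)''=2c\vp/a^4,
$$
which settles $\ell_*$. The conservation of $\ce_\ell$ and $\ce_{\ell_*}$ follows from that of the energy and from \eqref{cons}, applied to the momentum law, \eqref{char} and \eqref{high}.

\subsection{Proof of Theorem \ref{t:quad}: computing the second variation}
For $z\in C_c^\infty(\R)$, the second variation of $\ell$ is
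$$
\mathcal K=\int\big(h^5z_{xxx}^2-a^3z_x^2\big)dx+2c^2\int(z^2-hz_x^2)\,dx .
$$
Put $\tau:=\dot h/h$ and $r:=3\tau^2-\Phi$. Then $\dot\tau=\Phi-\tau^2$ and $h^3z_{xxx}=\dddot Z-3\tau\ddot Z+r\dot Z$. After integration by parts, the first integral becomes
$$
\int\Big(\dddot Z^2+(9\tau^2+3\dot\tau-2r)\ddot Z^2+\big(r^2+\p_\eta(\dot r+3\tau r)-a^3/h\big)\dot Z^2\Big)d\eta .
$$
The coefficient of $\ddot Z^2$ is $5\Phi$. Since $\dot r+3\tau r=3\tau^3+3\tau\Phi+\dot h$, the coefficient of $\dot Z^2$ is, by \eqref{q2},
$$
4\Phi^2+h\Phi-\frac{3\dot h^2+a^3}{h}=4\Phi^2+h(\Phi-3c+2h)=5\Phi^2-c^2 .
$$
Together with \eqref{d2E}, this gives
\begin{equation}\label{Kq}
\mathcal K=\int\Big(\dddot Z^2+5\Phi\ddot Z^2+(5\Phi^2-3c^2)\dot Z^2+2c^2hZ^2\Big)d\eta .
\end{equation}

\subsection{Proof of Theorem \ref{t:quad}: a sum of squares}
Let
\begin{equation}\label{qom}
q:=\ddot Z+hZ=-LZ,\qquad \omega:=\Phi\dot Z-\dot\Phi Z .
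\end{equation}
We claim that
\begin{equation}\label{sos}
\mathcal K=\int\big(\dot q^2+(3\Phi+2c)q^2+2\omega^2\big)\,d\eta .
\end{equation}
For any smooth function $\mu$, integration by parts in $\eta$ gives
\begin{align}
\int\dot q^2&=\int\dddot Z^2-2h\ddot Z^2+(4\ddot h+h^2)\dot Z^2-\big[(\p_\eta^2+h)\ddot h\big]Z^2,\notag\\
\int\mu q^2&=\int\mu\ddot Z^2-2\mu h\dot Z^2+\big[(\p_\eta^2+h)(\mu h)\big]Z^2,\label{i2}\\
\int\omega^2&=\int\Phi^2\dot Z^2+(2\dot\Phi^2-h\Phi^2)Z^2 .\label{i3}
\end{align}
Take $\mu=3\Phi+2c$ and recall that $\ddot h=h\Phi$, so that $\mu h-\ddot h=2(c^2-\Phi^2)$. On the right side of \eqref{sos}, the coefficients of $\ddot Z^2$, $\dot Z^2$ and $Z^2$ are then
\begin{gather*}
\mu-2h=5\Phi,\qquad h(4\Phi+h-2\mu)+2\Phi^2=5\Phi^2-3c^2,\\
2(\p_\eta^2+h)(c^2-\Phi^2)+4\dot\Phi^2-2h\Phi^2=2c^2h .
\end{gather*}
These agree with \eqref{Kq}, which proves \eqref{sos}.

By \eqref{q1}, $\mu>c/2$. Thus \eqref{hypQ} holds with the non-negative form $Q=h^{-1}(\dot q^2+\mu q^2+2\omega^2)$. Since $(\Phi,\dot\Phi)\ne(0,0)$, the linear forms $\omega,q,\dot q$ in $J_3z\in\R^4$ are independent at every point. They all vanish on $J_3\vp$, which therefore spans the null space of $Q$. Theorem \ref{t:quad} now follows from Proposition \ref{p:crit}. \qed

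\section{Nonlinear stability of the periodic waves in the cubic case}\label{s:5}

For the defocusing short pulse model we have the following.

\begin{theorem}\label{t:cubic}
Let $g(u)=\beta u^2$, $\beta>0$. Every classical wave is uniformly stable in $H^2$.
\end{theorem}

We scale to $\beta=1/2$ and apply Proposition \ref{p:crit} with $n=2$. Again, $\ell$ is a functional of the type introduced in \cite{JP}.

\subsection{Proof of Theorem \ref{t:cubic}: the conserved quantities}
Let $\rho:=(1-u_x^2)^{1/2}$ and $s:=\operatorname{artanh}u_x$. These are smooth near $\co_2$ by \eqref{c1}. From $u_{xt}+bu_{xx}=u(1-u_x^2)$ we get $s_t+bs_x=u$, and \eqref{char} holds with $\Gamma(s)=\cosh s$. Set
$$
\ell:=c\,\ell_E-2a^3\rho-a^2u^2,\qquad
\ell_*:=\frac{s_x^2}\rho-\frac c{a^3}u^2=\frac{u_{xx}^2}{\rho^5}-\frac c{a^3}u^2 .
$$
On the wave, $\cosh s=1/\rho=h/a$, $\sinh s=h\vp'/a$ and $s'=-\vp/h$. The variational derivative of $\int\rho\,dx$ with respect to $u$ is $(\vp'/\rho)'=-\vp/a$, so $W$ is critical for $\ell$. The variational derivative of $\int s_x^2\cosh s\,dx$ with respect to $s$ is
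$$
-2s''\cosh s-s'^2\sinh s=\frac{(2h+\vp^2)\vp'}{ah}=\frac{2c\vp'}{ah}.
$$
A variation $v$ of $u$ changes $s$ by $\rho^{-2}v_x$. So the derivative with respect to $u$ is $-2ca^{-3}(h\vp')'=2c\vp/a^3$, and $W$ is critical for $\ell_*$. Both relative functionals are conserved, as in Section \ref{s:4}.

\subsection{Proof of Theorem \ref{t:cubic}: the second variation}
We have $h^2z_{xx}=\ddot Z-(\dot h/h)\dot Z$. By \eqref{d2E} and \eqref{c1}, the second variation of $\ell$ is
\begin{align*}
\mathcal K&=\int\big(h^3z_{xx}^2-a^2z_x^2+c(z^2-hz_x^2)\big)dx\\
&=\int\Big(\ddot Z^2+\Big(\frac{\ddot h-a^2}h-c\Big)\dot Z^2+chZ^2\Big)d\eta
=\int\big(\ddot Z^2+(c-3h)\dot Z^2+chZ^2\big)d\eta .
\end{align*}
Up to scaling, this is the form that Gallay and Pelinovsky, \cite{GalP}, wrote as a sum of squares in their study of the defocusing NLS equation. With $q,\omega$ as in \eqref{qom}, the decomposition reads
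$$
\mathcal K=\int\big(q^2+\tfrac12\omega^2\big)\,d\eta .
$$
Indeed, by \eqref{i2} with $\mu=1$, \eqref{i3} and \eqref{c1}, the coefficients of $\dot Z^2$ and $Z^2$ on the right are
$$
-2h+\tfrac12\Phi^2=c-3h,\qquad \ddot h+h^2+\dot\Phi^2-\tfrac12h\Phi^2=ch .
$$
The form $Q=h^{-1}(q^2+\frac12\omega^2)$ has rank two on $\R^3$ and vanishes on $J_2\vp$. Proposition \ref{p:crit} completes the proof. \qed

\section{The waves are unstable for all other polynomial nonlinearities}\label{s:6}

We return to an arbitrary smooth $f$.

\begin{theorem}\label{t:inst}
Let $\vp$ be a classical wave of \eqref{eq}.

\emph{(a)} If $[0,\infty)\subset\sigma(L)$, then $\vp$ is spectrally stable on $\R$ and on every $\T_N$.

\emph{(b)} Otherwise, there is $N_0$ such that $\vp$ is spectrally and nonlinearly unstable on $\R$ and on every $\T_N$ with $N\ge N_0$.
\end{theorem}

Together with Proposition \ref{p:gap}, this shows that the waves of Theorems \ref{t:quad} and \ref{t:cubic} are spectrally stable on every $\Omega$. It also gives the following converse.

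\begin{corollary}\label{c:inst}
Suppose that $g$ does not agree near $0$ with any $\alpha u$, $\alpha\in\R$, or with any $\beta u^2$, $\beta>0$. If $g$ is a polynomial, the conclusion of Theorem \ref{t:inst}(b) holds for every classical wave. If $g$ is only smooth, it holds with at most one exception, up to translation, for each speed $c$.
\end{corollary}

The polynomial case includes $g=u^p$ with $p\ge3$, the focusing model $g=-u^2$, and the mixed models $g=\alpha u+\beta u^2$ with $\alpha\beta\ne0$. We do not estimate $N_0$, and we make no claim about stability for $N<N_0$.

\subsection{Proof of Theorem \ref{t:inst}: the spectral problem}
The substitution below is used for the peakon in \cite{HSS}. The idea of locating unstable spectrum from a gap of a Hill operator, by a change of sign, comes from work on Klein--Gordon waves, \cite{JMMP,MM}.

Setting $Z=e^{\la\eta/2}q$ turns $LZ=-\la\dot Z$ into $Lq=-\frac{\la^2}4q$. Let $\varrho(E)\ge1$ be the spectral radius of the monodromy matrix of $Lq=Eq$. The function $\log\varrho$ is continuous and non-negative on $\mathbf C$, vanishes exactly on $\sigma(L)$, and is harmonic elsewhere. It is therefore subharmonic. So is
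$$
\Theta(\la):=\log\varrho(-\la^2/4)-\tfrac M2\Re\la .
$$
The Floquet multipliers of \eqref{evp} have moduli $e^{M\Re\la/2}\varrho^{\pm1}$. Hence, for $\Re\la>0$, a non-zero bounded solution on $\R$ exists if and only if $\Theta(\la)=0$. Note that $\Theta(\la_0)<0$ at $\la_0:=2\sqrt{-\inf\sigma(L)}>0$.

Suppose that \eqref{nogap} holds. Then $\Theta=0$ on the imaginary axis. The standard bound $|\Delta(E)|\le Ce^{M|\Im\sqrt E|}$ and the inequality $\varrho\le|\Delta|+1$ show that $\Theta$ is bounded above in the right half-plane. By the Phragm\'en--Lindel\"of principle, $\Theta\le0$ there. Since $\Theta(\la_0)<0$, the strong maximum principle gives $\Theta<0$ for $\Re\la>0$. This proves (a).

Suppose that some $E_*>0$ is not in $\sigma(L)$. Then $\Theta(2i\sqrt{E_*})>0$. So $\Theta$ takes both signs in the open first quadrant, and it vanishes at some point $\la_*$ there. This is spectral instability on $\R$. In that quadrant $-\la^2/4$ is not real, so the two multipliers have different moduli. The smaller one is an analytic function of $\la$, with non-constant modulus $e^{-\Theta}$. By the open mapping theorem, its values near $\la_*$ cover an arc of the unit circle. For all large $N$ this arc contains an $N$-th root of unity, which gives spectral instability on $\T_N$.

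\subsection{Proof of Theorem \ref{t:inst}: an approximate solution}
To pass to nonlinear instability we use Grenier's method, \cite{Gre}. Fix $N$ such that $\vp$ is spectrally unstable on $\T_N$. We treat $\Omega=\T_N$ and $\Omega=\R$ together.

The operators $\cp_\la:H^{k+2}(\T_N)\to H^k(\T_N)$ form an analytic Fredholm family of index zero. Pairing \eqref{evp} with $z'$ shows that every eigenvalue satisfies $|\Re\la|\le\frac12\|h'\|_\infty$. Hence $\cp_\la^{-1}$ is meromorphic. Choose an eigenvalue $\la_1$ whose real part $\gamma>0$ exceeds half the supremum of the real parts of all eigenvalues. Let $\zeta$ be an eigenfunction, real if $\la_1$ is real.

Put $\cl z:=z_{xt}-(hz_x)_x-z$. For $H\in C^\infty(\T_N)$, the equation $\cl y=t^le^{\mu t}H$ has the solution
$$
y=-\operatorname{Res}_{\la=\mu}\Big(\frac{l!\,e^{\la t}}{(\la-\mu)^{l+1}}\,\cp_\la^{-1}H\Big).
$$
This is $e^{\mu t}$ times a polynomial in $t$ with smooth coefficients. The polynomial has degree zero if $l=0$ and $\mu$ is not an eigenvalue.

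Let $\cc_j$ be the space of finite sums of functions
$$
\chi(X)\,t^le^{(j_1\la_1+j_2\bar\la_1)t}H(x),\qquad H\in C^\infty(\T_N),
$$
where $l,j_1,j_2$ are non-negative integers, $j_1+j_2\le j$, and $l=0$ if $j_1+j_2=j$. Here $\chi\in C_c^\infty(\R)$ if $\Omega=\R$, and $\chi\equiv1$ if $\Omega=\T_N$. These spaces are invariant under differentiation and conjugation, they increase with $j$, and $\cc_i\cc_j\subset\cc_{i+j}$. Elements of $\cc_j$ are $O(e^{j\gamma t})$ for $t\ge0$. By the choice of $\la_1$, the operator $\cl$, acting in $(t,x)$, maps $\cc_j$ onto itself when $j\ge2$.

Take $z_1=\chi_0(X)\Re(e^{\la_1t}\zeta)\in\cc_1$, with $\chi_0=1$ on $[-1,1]$, and look for
$$
z^{a}=\sum_{j=1}^m\eps^jz_j(t,x,\eps x).
$$
Insert this in \eqref{pert} and expand $\cn$ by Taylor's formula. At order $\eps$ we get $\cl z_1=0$, which holds. At order $\eps^j$, $j\ge2$, we get $\cl z_j=H_j$, where $H_j\in\cc_j$ is determined by $z_1,\dots,z_{j-1}$. We can thus choose real $z_j\in\cc_j$ successively. On $\T_N$ each $H_j$ is an $x$-derivative, so $z_j$ has mean zero.

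Let $\vartheta:=\eps e^{\gamma t}$. Let $\nu:=1$ if $\Omega=\T_N$, and $\nu:=\eps^{-1/2}$ if $\Omega=\R$. In the second case $z^a$ is supported in an interval of length $O(\nu^2)$. As long as $\vartheta\le1$, the function $z^a$ and its residual $\mathcal R$ in \eqref{pert} satisfy
\begin{equation}\label{res}
\|z^a\|_{W^{4,\infty}}\le C_m\vartheta,\qquad \|\mathcal R\|_{H^2}\le C_m\nu\vartheta^{m+1},\qquad \|z^a(0)\|_{H^k}\le C_{m,k}\nu\eps .
\end{equation}

\subsection{Proof of Theorem \ref{t:inst}: nonlinear instability}
Let $z$ solve \eqref{pert} with $z(0)=z^a(0)$. These data tend to zero in every $X^k$ as $\eps\to0$. With $u^a=\vp+z^a_x$, the error $e=z_x-z_x^a$ satisfies
$$
e_t+\big(f(u^a+e)-f(u^a)-ce\big)_x=(z-z^a)-\mathcal R ,
$$
and $\dpr{z-z^a}{e}_{H^2}=0$. As long as $\|z^a\|_{W^{4,\infty}}\le1$ and $\|e\|_{H^2}\le1$, the $H^2$ energy estimate gives
$$
\frac d{dt}\|e\|_{H^2}\le\Lambda\|e\|_{H^2}+\|\mathcal R\|_{H^2},
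$$
where $\Lambda$ depends only on $f$ and $\vp$. Fix $m\ge1$ with $(m+1)\gamma>\Lambda$. By \eqref{res} and Gronwall's inequality, $\|e\|_{H^2}\le C\nu\vartheta^{m+1}$.

Let $\delta>0$ be small and independent of $\eps$. For $\nu\eps<\delta$, define $t_\eps>0$ by $\nu\vartheta=\delta$. Since $\nu\ge1$, we have $\vartheta\le\delta$ on $[0,t_\eps]$. By continuity and Lemma \ref{l:lwp}, the solution exists and the bounds above hold on this interval. At $t=t_\eps$,
\begin{equation}\label{lead}
\|u-\vp-v_1\|_{L^2}\le C\nu\vartheta^2\le C\delta^2,\qquad v_1:=\eps\chi_0(\eps x)\Re(e^{\la_1t}\zeta').
\end{equation}

It remains to bound $\operatorname{dist}(\vp+v_1)$ from below. The functions $\zeta'$, $\bar\zeta'$, $\vp'$ are eigenfunctions of $v\mapsto(hv)'+\p_x^{-1}v$ on $\T_N$, with eigenvalues $\la_1$, $\bar\la_1$, $0$. Thus $e^{-\gamma t}\Re(e^{\la_1t}\zeta')$ stays in a compact subset of $L^2(\T_N)$ which is disjoint from $\R\vp'$. The translates of $\vp$ form a smooth embedded closed curve in $L^2(\T_N)$, with tangent $\vp'$ at $\vp$. Hence there is $\kappa_1>0$ such that, for small $\vartheta$,
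$$
\inf_{x_0}\|\vp+v_1-\vp(\cdot+x_0)\|_{L^2(\mathcal I)}\ge\kappa_1\vartheta
$$
on every interval $\mathcal I$ of length $NT$ on which $\chi_0(\eps x)=1$. By Poincar\'e's inequality, for any $\psi$ the left side is at most
$$
\|\vp+v_1-\vp(\cdot+\psi)\|_{L^2(\mathcal I)}+C\|\psi_x\|_{L^2(\mathcal I)} .
$$
There are at least $\nu^2/C$ disjoint such intervals in $\Omega$. Squaring and summing gives $\operatorname{dist}(\vp+v_1)\ge\kappa_2\nu\vartheta=\kappa_2\delta$, with $\kappa_2>0$ independent of $\eps$ and $\delta$. By \eqref{lead},
$$
\operatorname{dist}(u(t_\eps))\ge\kappa_2\delta-C\delta^2\ge\kappa_2\delta/2
$$
once $\delta$ is fixed small enough. This is \eqref{unst}, and Theorem \ref{t:inst} is proved. \qed

\end{document}
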